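\documentclass[envcountsame]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usetikzlibrary{automata}

\newcommand{\Lang}{\mathsf{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\aft}{\mathit{af}}
\newcommand{\usf}{\mathbb{U}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\val}[2]{[\![#1]\!]_{#2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Master}{\mathcal{M}}
\newcommand{\Slave}{\mathcal{S}}
\newcommand{\fire}{\mathit{fire}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Check}{\mathit{Check}}
\newcommand{\restate}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{From LTL to Deterministic Rabin Automata:\\
Evaluating Formulae in Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

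\begin{document}

\maketitle
\pagestyle{plain}

\begin{abstract}
We give a short proof of the theorem of Esparza and K\v ret\'insk\'y that every
LTL formula can be translated directly, without Safra's construction, into a
deterministic generalized Rabin automaton composed of a master and of slaves
for subformulae. The proof rests on one observation. Set to false the
until-subformulae that hold only finitely often; then unfolding a formula along
the word, from any sufficiently late position, yields its truth value after
finitely many steps. A single kind of monitor therefore suffices both to
identify these subformulae and to evaluate the formula. We need no rankings, no
normal form, and no rewriting into safety or co-safety fragments. The automaton
has doubly exponential size.
\end{abstract}

\section{Introduction}

Probabilistic model checking and reactive synthesis often start from a formula
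of linear temporal logic (LTL) and need a deterministic $\omega$-automaton for
it. The classical way to obtain one passes through a non-deterministic B\"uchi
automaton and Safra's determinization \cite{Saf88}. The resulting states bear
little visible relation to the formula.

Esparza and K\v ret\'insk\'y showed that this detour can be avoided, first for
the operators $\F$ and $\G$ \cite{KE12} and then for all of LTL \cite{EK14}.
The main theorem of \cite{EK14} provides, for every formula $\varphi$, a
generalized deterministic Rabin automaton (GDRA) that recognizes
$\Lang(\varphi)$ and is built directly from $\varphi$. It is the product of a
\emph{master}, which records what is left of $\varphi$, and of \emph{slaves},
which determine the long-run behaviour of subformulae. The proof goes through
token automata, rankings of tokens, and an analysis of what the ranks tell the
master. The simplest proofs known to us derive a direct translation from the
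Master Theorem of \cite{EKS18,EKS20} or from a normal form for LTL
\cite{SE20,ERS24}.

We give a shorter proof, using a simpler automaton with the architecture of
\cite{EK14}. We keep negation in the syntax, so that $\U$ is the only operator
that can postpone a verdict forever. Suppose we evaluate $\alpha\U\beta$ by
unfolding it letter by letter. If $\beta$ holds infinitely often, we need not
unfold beyond the next position where $\beta$ holds. Otherwise we call
$\alpha\U\beta$ \emph{dead}: it is false from some position on, and there is
nothing to unfold. So whoever knows the dead subformulae can tell from finitely
many letters whether a formula is true or false at a late position.

The automaton tries all guesses for the set of dead subformulae in parallel. For
each guess, the slave for $\alpha\U\beta$ evaluates $\beta$ at every position,
and fires when it finds $\beta$ true. If the guess is right about the
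subformulae of $\beta$, then the slave fires finitely often exactly when
$\alpha\U\beta$ is dead. Hence the right guess is confirmed by all slaves, and
any other guess is refuted at an innermost mistake. The master evaluates what is
left of $\varphi$ in the same way.

We proceed in three steps. Section~\ref{sec:eval} shows how to evaluate formulae
under a right guess, Section~\ref{sec:slaves} constructs the slaves that
identify this guess, and Section~\ref{sec:main} adds the master and proves the
theorem. Section~\ref{sec:comp} compares the result and its proof with their
predecessors. The proofs of two lemmas are in the Appendix. No external result
is used.

\paragraph{Related work}
The function $\aft$ and the division into master and slaves are taken from
\cite{EK14} (revised and extended in \cite{EKS16}); $\aft$ is a form of formula
progression \cite{BK98}. The closest work is that of Esparza, K\v ret\'insk\'y
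and Sickert \cite{EKS18}. From it come the ideas of guessing which
until-subformulae recur, replacing the others by $\false$, checking the guess
along the subformula order, and restarting a test from the current state of the
master. Our monitor is a variant of their B\"uchi automaton for $\G\F\psi$ with
$\psi$ a co-safety formula. Their results also imply that, late in a word, every
formula agrees with a safety and with a co-safety formula, which is the semantic
reason behind our Lemma~\ref{lem:settle}. Partitioning the words by their exact
limit behaviour appears in \cite{ERS24}. What is new, as far as we know, is one
evaluation procedure that terminates on true and false formulae alike, and the
resulting proof. Ehlers and Khalimov \cite{EKh26} give a different Safraless
translation, which accepts any weak alternating automaton as input and goes
through chains of co-B\"uchi automata. The recent translations
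\cite{LP26,WPDV26} build on \cite{EKS20} and \cite{ERS24}.

\section{Linear Temporal Logic}
\label{sec:ltl}

Fix a finite set $Ap$ of atomic propositions. A \emph{word} is a sequence
$w=w[0]w[1]\cdots$ of letters from $2^{Ap}$. Its suffix from position $i$ is
$w_i$, and $w_{ij}$ is the finite word $w[i]\cdots w[j-1]$, which is empty if
$j=i$. ``Almost every'' means ``with finitely many exceptions''.

\begin{definition}[Syntax and semantics]
Formulae are generated by
$$\varphi ::= \true \mid a \mid \neg\varphi \mid \varphi\vee\varphi \mid
\X\varphi \mid \varphi\U\varphi \qquad (a\in Ap).$$
The Boolean connectives have their usual meaning, and
$$\begin{array}{lcl}
w\models a & \iff & a\in w[0],\\
w\models \X\alpha & \iff & w_1\models\alpha,\\
w\models \alpha\U\beta & \iff &
\text{for some $m\geq0$: $w_m\models\beta$, and $w_l\models\alpha$ for all $l<m$.}
\end{array}$$
We use $\false$, $\wedge$, $\F\psi=\true\U\psi$ and $\G\psi=\neg\F\neg\psi$ as
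abbreviations. $\Lang(\varphi)$ is the set of words satisfying $\varphi$.
\end{definition}

When $w$ is fixed, we say that $\psi$ \emph{holds at $i$} if $w_i\models\psi$,
and write $\val{\psi}{i}\in\{\true,\false\}$ for the corresponding truth value.
The semantics gives the expansion law
\begin{equation}
\label{eq:exp}
\val{\alpha\U\beta}{i}=
\val{\beta}{i}\vee\big(\val{\alpha}{i}\wedge\val{\alpha\U\beta}{i+1}\big).
\end{equation}

\begin{definition}[Propositional equivalence]
Formulae of the form $a$, $\X\alpha$ or $\alpha\U\beta$ are \emph{proper}. Every
formula is a Boolean combination of proper ones. We write $\psi\equiv_p\psi'$ if
$\psi$ and $\psi'$ define the same Boolean function when proper formulae are
read as independent variables.
\end{definition}

Let $\usf(\varphi)$ be the set of subformulae of $\varphi$ of the form
$\alpha\U\beta$, and let $\bool(\varphi)$ be the set of Boolean combinations of
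subformulae of $\varphi$. If $\varphi$ has $n$ proper subformulae, then
$\bool(\varphi)$ has at most $2^{2^n}$ classes under $\equiv_p$. Our automata
store formulae of $\bool(\varphi)$ up to $\equiv_p$.

\subsection{Unfolding a Formula}

The formula $\aft(\psi,\nu)$ expresses what $\psi$ demands of the rest of a word
whose first letter is $\nu$.

\begin{definition}[\cite{EK14}]
For a letter $\nu$, let $\aft(a,\nu)$ be $\true$ if $a\in\nu$ and $\false$
otherwise, and let
$$\begin{array}{rclcrcl}
\aft(\true,\nu)&=&\true, &\quad&
\aft(\alpha\vee\beta,\nu)&=&\aft(\alpha,\nu)\vee\aft(\beta,\nu),\\
\aft(\neg\alpha,\nu)&=&\neg\aft(\alpha,\nu), &&
\aft(\alpha\U\beta,\nu)&=&
\aft(\beta,\nu)\vee\big(\aft(\alpha,\nu)\wedge(\alpha\U\beta)\big),\\
\aft(\X\alpha,\nu)&=&\alpha.
\end{array}$$
For a finite word $u$, we obtain $\aft(\psi,u)$ by applying $\aft$ to the
letters of $u$ from left to right, starting with $\psi$.
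\end{definition}

\begin{lemma}
\label{lem:af}
For all $\psi$, $w$ and $i$: $w\models\psi$ iff $w_i\models\aft(\psi,w_{0i})$.
\end{lemma}
\begin{proof}
For $i=1$ this is a structural induction on $\psi$, in which the until case is
(\ref{eq:exp}). The general case follows by iteration.
\qed\end{proof}

\section{Evaluating Formulae in Finite Time}
\label{sec:eval}

From now on we fix the formula $\varphi$ to be translated. Unfolding alone may
never produce a verdict: on $\{b\}^\omega$, the formula $b\U c$ reproduces
itself forever. We show that the only obstacle is an until whose right-hand side
stops occurring.

\begin{definition}
A formula $\alpha\U\beta$ is \emph{dead} in $w$ if $\beta$ holds at only
finitely many positions of $w$. Let $D_w$ be the set of formulae of
$\usf(\varphi)$ that are dead in $w$. A \emph{guess} is any set
$D\subseteq\usf(\varphi)$. It is \emph{right for} $\psi\in\bool(\varphi)$ on $w$
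if $D\cap\usf(\psi)=D_w\cap\usf(\psi)$.
\end{definition}

A dead formula is false at almost every position. Since $D_w$ is finite, we can
choose $N_w$ such that all formulae of $D_w$ are false at all positions
$i\geq N_w$. This suggests the following shortcut in the unfolding.

\begin{definition}
For a guess $D$, the function $\aft_D$ is given by the same recursion as $\aft$,
except that
$$\aft_D(\theta,\nu)=\false \qquad\text{for every }\theta\in D.$$
A formula $\psi$ \emph{settles at $i$} (on $w$, under $D$) if
$\aft_D(\psi,w_{ij})\equiv_p\val{\psi}{i}$ for almost every $j$.
\end{definition}

Observe that $\aft=\aft_\emptyset$. For every finite word $u$, the map
$\aft_D(\cdot,u)$ sends $\bool(\varphi)$ to itself, fixes $\true$ and $\false$,
and commutes with the Boolean connectives. It is thus a substitution of formulae
for proper formulae, and so it respects $\equiv_p$.

\begin{example}
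\label{ex:run}
Our running example is $\varphi=\G\psi$, where $\psi=a\vee\theta$ and
$\theta=b\U c$. Thus $\varphi=\neg\eta$ with $\eta=\true\U\neg\psi$, and
$\usf(\varphi)=\{\theta,\eta\}$. On $w=\{b\}^\omega$ we have $D_w=\{\theta\}$,
and $\aft_{D_w}$ turns each of $\theta$, $\psi$ and $\varphi$ into $\false$ in
one step. On $w=(\{b\}\{c\})^\omega$ we have $D_w=\{\eta\}$. Now $\aft_{D_w}$
turns $\psi$ into $\true$ at the next letter $\{c\}$, and $\varphi$ into $\true$
at once.
\end{example}

The next lemma is the heart of the proof. Its statement is symmetric in $\true$
and $\false$, which lets the induction pass through negations.

\begin{lemma}
\label{lem:settle}
Let $w$ be a word and let $D$ be right for $\psi\in\bool(\varphi)$ on $w$. Then
$\psi$ settles under $D$ at every $i\geq N_w$.
\end{lemma}

\section{Automata for the Until-Subformulae}
\label{sec:slaves}

We now construct automata that identify $D_w$. They have to evaluate a formula
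at every position, and so unboundedly many evaluations may be pending at once.
Since we only ask whether infinitely many of them return $\true$, it suffices to
store their disjunction.

\subsection{Monitors}

\begin{definition}
A \emph{monitor} for a guess $D$ stores a formula $\rho\in\bool(\varphi)$,
initially $\false$. In each step it receives a letter $\nu$ and a \emph{query}
$\xi\in\bool(\varphi)$, and computes
$$\rho'=\aft_D(\rho\vee\xi,\nu).$$
If $\rho'\equiv_p\true$, the monitor \emph{fires} and stores $\false$. Otherwise
it stores $\rho'$.
\end{definition}

Each firing is witnessed by a true query received since the previous firing, and
each true query is followed by a firing, provided that the queries settle. This
gives:

\begin{lemma}
\label{lem:monitor}
Let a monitor for $D$ receive the letter $w[i]$ and the query $\xi_i$ in step
$i=0,1,\ldots$, and assume that $\xi_i$ settles at $i$ under $D$ for almost
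every $i$. Then the monitor fires infinitely often iff $w_i\models\xi_i$ for
infinitely many $i$.
\end{lemma}

\begin{example}
Figure~\ref{fig:mon} shows the monitors with constant query $\neg\psi$ for
Example~\ref{ex:run}. On $\{b\}^\omega$ the left one never fires, although
$\neg\psi$ holds everywhere. This is because its guess $\theta\notin D$ is
wrong. The mistake is exposed by the monitor with query $c$, which never fires
either. The right monitor has the right guess, and fires in every step.
\end{example}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=3.5cm,y=1.5cm,font=\footnotesize,initial text=,
  every state/.style={rectangle,rounded corners,minimum size=2em}]
\node[state,initial] (p) at (0,0) {$\false$};
\node[state] (q) at (1,0) {$\neg\theta$};
\node[state,initial] (r) at (2,0) {$\false$};
\path[->]
 (p) edge[loop above] node{$a+c$} (p)
 (p) edge[loop below,very thick] node{$\bar a\bar b\bar c$} (p)
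 (p) edge[bend left=35] node[above]{$\bar a b\bar c$} (q)
 (q) edge node[above]{$c$} (p)
 (q) edge[bend left=35,very thick] node[below]{$\bar b\bar c$} (p)
 (q) edge[loop above] node{$b\bar c$} (q)
 (r) edge[loop above] node{$a$} (r)
 (r) edge[loop below,very thick] node{$\bar a$} (r);
\end{tikzpicture}
\caption{Monitors with query $\neg(a\vee\theta)$, where $\theta=b\U c$, for
$\theta\notin D$ (left) and $\theta\in D$ (right). Labels are Boolean conditions
on the letter. Thick transitions fire.}
\label{fig:mon}
\end{figure}

\subsection{The Product of the Slaves}

For a set $T$ of transitions of a deterministic transition system, a run
satisfies $\Inf(T)$ if it takes transitions of $T$ infinitely often, and
$\Fin(T)$ otherwise. A \emph{generalized Rabin pair} is a conjunction of such
conditions; its $\Fin$-conjuncts can be merged into one by taking the union. A
GDRA is a finite deterministic transition system together with a disjunction of
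generalized Rabin pairs.

\begin{definition}
For $\theta=\alpha\U\beta\in\usf(\varphi)$, the \emph{slave} $\Slave(\theta)$
runs one monitor for every guess $D$, always with the query $\beta$. In a
product containing all slaves, let $\fire(\theta,D)$ be the set of transitions
in which the monitor of $\Slave(\theta)$ for $D$ fires, and let
$$\Check_D=\bigwedge_{\theta\in D}\Fin\big(\fire(\theta,D)\big)\ \wedge
\bigwedge_{\theta\in\usf(\varphi)\setminus D}\Inf\big(\fire(\theta,D)\big).$$
\end{definition}

\begin{theorem}
\label{thm:guess}
The run of the slaves on a word $w$ satisfies $\Check_D$ iff $D=D_w$.
\end{theorem}
\begin{proof}
Let $\theta=\alpha\U\beta\in\usf(\varphi)$. By Lemmas~\ref{lem:settle}
and~\ref{lem:monitor},
\begin{equation}
\label{eq:test}
\text{if $D$ is right for $\beta$, then $\Fin(\fire(\theta,D))$ holds iff
$\theta\in D_w$.}
\end{equation}
The guess $D_w$ is right for every $\beta$, and so $\Check_{D_w}$ holds. If
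$D\neq D_w$, take a shortest formula $\theta=\alpha\U\beta$ that lies in exactly
one of $D$ and $D_w$. Then $D$ is right for $\beta$, and by (\ref{eq:test}) the
conjunct of $\Check_D$ for $\theta$ fails.
\qed\end{proof}

\section{GDRAs for Full LTL}
\label{sec:main}

The slaves identify $D_w$, but this does not yet let us evaluate $\varphi$:
Lemma~\ref{lem:settle} applies only from position $N_w$ on, and the automaton
does not know $N_w$.

\subsection{The Master}

By Lemma~\ref{lem:af}, the question whether $w\models\varphi$ can be asked anew
at every position $i$, in the form ``does $\aft(\varphi,w_{0i})$ hold at $i$?''
The answer is the same for all $i$, and so finitely many wrong evaluations do no
harm.

\begin{definition}
The \emph{master} $\Master(\varphi)$ stores a formula $\chi$, initially
$\varphi$, and runs one monitor for every guess $D$. On a letter $\nu$ it passes
$\nu$ and the query $\chi$ to its monitors, and then replaces $\chi$ by
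$\aft(\chi,\nu)$. In a product containing the master, let $\fire(\Master,D)$ be
the set of transitions in which its monitor for $D$ fires.
\end{definition}

\begin{example}
Let $\varphi$ be as in Example~\ref{ex:run} and let $w=\emptyset\{a\}^\omega$,
which violates $\varphi$ only because of its first letter. Here
$D_w=\{\theta,\eta\}$. The master's monitor for $D_w$ wrongly evaluates the
first query $\varphi$ to $\true$, and fires. But
$\aft(\varphi,\emptyset)\equiv_p\false$, so all later queries are $\false$ and
the monitor never fires again.
\end{example}

\subsection{The Automaton $\A(\varphi)$}

We define $\A(\varphi)$ as the product of $\Master(\varphi)$ and the slaves
$\Slave(\theta)$ for $\theta\in\usf(\varphi)$, with the acceptance condition
$$\bigvee_{D\subseteq\usf(\varphi)}
\Big(\Check_D\wedge\Inf\big(\fire(\Master,D)\big)\Big).$$

\begin{theorem}
\label{thm:main}
For every LTL formula $\varphi$, the GDRA $\A(\varphi)$ recognizes
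$\Lang(\varphi)$. If $\varphi$ has $n$ proper subformulae and
$k=|\usf(\varphi)|$, then $\A(\varphi)$ has $2^k$ generalized Rabin pairs and
$2^{2^{O(n)}}$ states.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:guess}, $\A(\varphi)$ accepts $w$ iff the master's monitor
for $D_w$ fires infinitely often. Its query in step $i$ is
$\xi_i=\aft(\varphi,w_{0i})\in\bool(\varphi)$. The guess $D_w$ is right for
$\xi_i$, and so $\xi_i$ settles at $i$ whenever $i\geq N_w$
(Lemma~\ref{lem:settle}). Hence the monitor fires infinitely often iff
$w_i\models\xi_i$ for infinitely many $i$ (Lemma~\ref{lem:monitor}). By
Lemma~\ref{lem:af}, this holds iff $w\models\varphi$.

There is one pair for each guess. A state consists of $1+(k+1)2^k$ formulae,
each with at most $2^{2^n}$ possible values, and $k\leq n$.
\qed\end{proof}

\begin{remark}
The usual degeneralization yields an ordinary Rabin automaton within the same
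bounds. Each pair has between $1$ and $k+1$ conjuncts $\Inf(T)$. Give it a
counter that waits for these sets $T$ in cyclic order, and require instead that
the counter advances infinitely often. This multiplies the number of states by
at most $(k+1)^{2^k}$.
\end{remark}

\section{Comparison with Earlier Translations}
\label{sec:comp}

\paragraph{The statement}
Theorem~\ref{thm:main} gives the guarantees of the translation in \cite{EK14}.
It covers all of LTL, uses no intermediate non-deterministic automaton, and
yields a GDRA that is a parallel composition of a master and slaves, with
formulae in its states. For a subformula $\G\psi=\neg(\true\U\neg\psi)$, the
until $\true\U\neg\psi$ is dead iff $w\models\F\G\psi$, so its slave has the
same task as in \cite{EK14}. To have exactly one slave per $\G$-subformula,
attach each remaining slave to an innermost $\G$-subformula containing its
formula, or to the master if there is none. This only rebrackets the product.

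The automaton is not state for state that of \cite{EK14}: where a slave there
keeps a ranking, ours keeps one formula per guess. Its size bound is doubly
exponential, as in \cite{EKS18}, while for the construction of \cite{EK14} only
a triply exponential bound was shown (see \cite{EKS18}). We make no claim about
sizes in practice, nor about the extension to the $\mu$-calculus sketched in
\cite{EK14}.

\paragraph{The proof}
The Master Theorem \cite{EKS18,EKS20} says that a word $w$ satisfies a formula
$\varphi$ in negation normal form iff there are sets $X$ and $Y$ of least and
greatest fixed-point subformulae, respectively, such that
\begin{itemize}
\item[(i)] $w_i\models\aft(\varphi,w_{0i})[X]_\nu$ for some $i$,
\item[(ii)] $w\models\G\F(\psi[Y]_\mu)$ for all $\psi\in X$, and
\item[(iii)] $w\models\F\G(\psi[X]_\nu)$ for all $\psi\in Y$.
\end{itemize}
Here $[X]_\nu$ and $[Y]_\mu$ rewrite a formula into a safety and a co-safety
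formula. The proof relates each rewriting to the original formula, both for
exact and for inexact guesses, and then runs an induction that alternates
between $X$ and $Y$. To obtain an automaton one further characterizes the two
fragments in terms of $\aft$, and builds a separate automaton for each of
(i)--(iii). The route of \cite{SE20,ERS24} first normalizes the formula, by a
third rewriting or by a rewrite system, and then determinizes alternating
automata of a special form.

In our proof, the single induction of Lemma~\ref{lem:settle} replaces the
rewritings and the results on fragments, and one monitor replaces the three
automata. The reason is that finitely many letters can in general only confirm a
co-safety formula and only refute a safety formula, whereas $\aft_D$ returns
either verdict. So the same monitor tests ``infinitely often'' and ``finitely
often'', and we never need to know what a guess does beyond its innermost
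mistake. The earlier theorems do have further consequences, such as a normal
form and translations to other kinds of automata, which we do not reprove.

\section{Conclusions}

We have proved that LTL translates directly and compositionally into generalized
deterministic Rabin automata of doubly exponential size. The argument has two
ingredients: formulae can be evaluated in finite time once the dead
until-subformulae are known, and a disjunction of pending evaluations detects
whether infinitely many of them succeed.

We have not optimized the construction. For instance, the monitor of
$\Slave(\alpha\U\beta)$ for $D$ depends only on $D\cap\usf(\beta)$, so many
monitors coincide. Whether the construction can compete with existing tools
after such reductions is a question for experiments.

\appendix

\section{Proof for Section~\ref{sec:eval}}

\restate{Lemma~\ref{lem:settle}}
Let $w$ be a word and let $D$ be right for $\psi\in\bool(\varphi)$ on $w$. Then
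$\psi$ settles under $D$ at every $i\geq N_w$.

\begin{proof}
We use structural induction on $\psi$, for all $i\geq N_w$ at once. The
hypothesis passes to subformulae, since $D$ is right for them too.

\smallskip\noindent
{\bf Case} $\psi=\true$ or $\psi=a$. We have
$\aft_D(\psi,w_{ij})=\val{\psi}{i}$ for all $j>i$.

\smallskip\noindent
{\bf Case} $\psi=\neg\alpha$ or $\psi=\alpha\vee\beta$. Both
$\aft_D(\cdot,w_{ij})$ and $\val{\cdot}{i}$ commute with $\neg$ and $\vee$, so
the claim follows from the induction hypothesis.

\smallskip\noindent
{\bf Case} $\psi=\X\alpha$. We have
$\aft_D(\psi,w_{ij})=\aft_D(\alpha,w_{(i+1)j})$ for all $j>i$, and
$\val{\psi}{i}=\val{\alpha}{i+1}$. By the induction hypothesis, $\alpha$ settles
at $i+1$.

\smallskip\noindent
{\bf Case} $\psi=\alpha\U\beta\in D$. Then $\psi\in D_w$, and so
$\val{\psi}{i}=\false$ because $i\geq N_w$. Also $\aft_D(\psi,w_{ij})=\false$
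for all $j>i$.

\smallskip\noindent
{\bf Case} $\psi=\alpha\U\beta\notin D$. Then $\psi$ is not dead, so $\beta$
holds at some $m\geq i$. For each $l\geq i$ and almost every $j$, the definition
of $\aft_D$ and the induction hypothesis give
\begin{align*}
\aft_D(\psi,w_{lj})
&= \aft_D(\beta,w_{lj})\vee
   \big(\aft_D(\alpha,w_{lj})\wedge\aft_D(\psi,w_{(l+1)j})\big)\\
&\equiv_p \val{\beta}{l}\vee
   \big(\val{\alpha}{l}\wedge\aft_D(\psi,w_{(l+1)j})\big).
\end{align*}
For $l=m$ the last formula is equivalent to $\true=\val{\psi}{m}$, so $\psi$
settles at $m$. If $\psi$ settles at $l+1$, then by (\ref{eq:exp}) the last
formula is equivalent to $\val{\psi}{l}$ for almost every $j$, so $\psi$ settles
at $l$. Hence $\psi$ settles at $m,m-1,\ldots,i$.
\qed\end{proof}

\section{Proof for Section~\ref{sec:slaves}}

\restate{Lemma~\ref{lem:monitor}}
Let a monitor for $D$ receive the letter $w[i]$ and the query $\xi_i$ in step
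$i=0,1,\ldots$, and assume that $\xi_i$ settles at $i$ under $D$ for almost
every $i$. Then the monitor fires infinitely often iff $w_i\models\xi_i$ for
infinitely many $i$.

\begin{proof}
Call $s$ a \emph{restart} if $s=0$ or the monitor fires in step $s-1$. Let $s$
be a restart and let $t>s$, with no restart strictly between them. Since
$\aft_D$ commutes with $\vee$, induction on $t$ shows that the formula $\rho'$
computed in step $t-1$ is, up to $\equiv_p$,
$$\Phi_{st}=\bigvee_{s\leq i<t}\aft_D(\xi_i,w_{it}).$$

\noindent
($\Rightarrow$): There are infinitely many restarts. Let $s<t$ be consecutive
ones, so late that $\xi_i$ settles at $i$ for all $i\geq s$. Then
$\Phi_{st}\equiv_p\true$, and applying $\aft_D(\cdot,w_{tj})$ gives
$$\bigvee_{s\leq i<t}\aft_D(\xi_i,w_{ij})\equiv_p\true
\qquad\text{for all }j\geq t.$$
For large $j$, each of these finitely many disjuncts is equivalent to its truth
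value $\val{\xi_i}{i}$. So $w_i\models\xi_i$ for some $i$ with $s\leq i<t$, and
there are infinitely many such disjoint intervals.

\smallskip\noindent
($\Leftarrow$): Suppose there is a last restart $s$. Then
$\Phi_{st}\not\equiv_p\true$ for all $t>s$. Choose $i\geq s$ such that
$w_i\models\xi_i$ and $\xi_i$ settles at $i$. For large $t$, the disjunct
$\aft_D(\xi_i,w_{it})$ of $\Phi_{st}$ is equivalent to $\true$, a contradiction.
\qed\end{proof}

\end{document}
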